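\documentclass[notitlepage,nofootinbib,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{One CP sum rule for all `bi-large' neutrino mixing patterns,\\ and their status after JUNO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bi-large patterns of lepton mixing have been tested one at a time. We show that they share an exact sum rule from which both large angles of the neutrino sector drop out, so that the measured angles fix the Dirac phase up to discrete choices. After the 207-day JUNO results it confines $|\delta|$ to $29^\circ$--$48^\circ$ or $121^\circ$--$140^\circ$. CP conservation and maximal CP violation are thus excluded for the whole family. We solve the four known patterns in closed form. One is excluded for all values of its parameters and the other three are in tension with a current global fit, while a new one-parameter pattern lies within all the $1\sigma$ ranges for normal ordering. If the neutrino mass matrix is real, the Majorana phases are also fixed, which sharpens the predictions for neutrinoless double beta decay.
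\end{abstract}
\maketitle

\section{Introduction}

The Jiangmen Underground Neutrino Observatory (JUNO) has extended its first data set~\cite{JUNO1} to 207.2 days, and now finds~\cite{JUNO2}
\begin{equation}
\sin^2\theta_{12}=0.3036\pm0.0064\,,\qquad
\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}~{\rm eV}^2 .
\label{eq:juno}
\end{equation}
These data enter the global fits of December 2026~\cite{NuFIT,Bari}. The fits favour normal ordering, but the octant of $\theta_{23}$ is open and the CP phase $\delta$ is poorly known. A prediction for $\delta$ is therefore a valuable test of any theory of flavour.

Bi-large mixing~\cite{Boucenna,DingMorisi,RoySingh,Roy} uses the Cabibbo angle $\theta_C$ in both factors of the lepton mixing matrix,
\begin{equation}
U=U_\ell^\dagger U_\nu .
\end{equation}
The charged-lepton factor is CKM-like, and the neutrino factor is real with $\theta^\nu_{13}=\theta_C$. Four choices of the other two neutrino angles and of $U_\ell$, called T1--T4, have been studied~\cite{Roy,Chen,Status}. Narrow ranges of $\delta$ for T1 and T2 were found in Ref.~\cite{Chen}. Ding, Kumar, Nath, Srivastava and Valle~\cite{Zoom} compared all four numerically with the first JUNO result. They found T1 the most successful and none ruled out by JUNO at $3\sigma$. Such studies leave open whether bi-large mixing itself can be falsified, since a pattern that fails can be replaced by another choice of $\theta^\nu_{12}$ and $\theta^\nu_{23}$.

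Sum rules for $\delta$ from charged-lepton corrections are well known~\cite{Antusch,GPT1,GPT2,Delgadillo}, including cases with $\theta^\nu_{13}\neq0$~\cite{GPT2}. They take the value of $\theta^\nu_{12}$ as an input. Conversely, Ref.~\cite{Giarnetti} reconstructs $U_\nu$ from post-JUNO data for a real charged-lepton rotation, with $\delta$ as an input.

Here we leave $\theta^\nu_{12}$, $\theta^\nu_{23}$ and the charged-lepton phase free, and show that $\delta$ is still predicted. To our knowledge this sum rule is new. We turn it into bounds valid for every bi-large pattern, determine the present status of T1--T4, and discuss neutrinoless double beta decay. We use no expansion in $\theta_C$, and no scan or simulation. All our numbers are evaluations of the formulae given below.

\section{Bi-large mixing patterns}
\label{sec:patterns}

We write $\lambda=\sin\theta_C$, $c=\cos\theta_C$ and $\sin\epsilon=A\lambda^2$. Throughout we fix $\lambda=0.22501$ and $A=0.826$~\cite{PDG}, so that $\epsilon=2.397^\circ$. Let $R_{23}$ be the real 2--3 rotation of the standard parametrization, and
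\begin{equation}
W(\chi)=\begin{pmatrix} c&\lambda e^{i\chi}&0\\ -\lambda e^{-i\chi}&c&0\\0&0&1\end{pmatrix}.
\end{equation}
The $SO(10)$- and $SU(5)$-motivated charged-lepton matrices of Refs.~\cite{Chen,Zoom} are
\begin{equation}
U_{l_1}^\dagger=W(\pi-\phi)\,R_{23}(-\epsilon)\,,\qquad
U_{l_2}^\dagger=R_{23}(\epsilon)\,W(\phi)\,,
\end{equation}
with $\phi$ free. We call the corresponding schemes class I and class II.

By a \emph{bi-large pattern} we mean either of these, combined with a $U_\nu$ of standard form that has $\sin\theta^\nu_{13}=\lambda$, $\sigma\equiv e^{i\delta^\nu}=\pm1$, and \emph{any} $\theta^\nu_{12}$ and $\theta^\nu_{23}$ in the first quadrant. The known patterns are special cases:
\begin{center}
\begin{tabular}{ccccc}
\hline
 &~class~&~$\sigma$~&~$\sin\theta^\nu_{12}$~&~$\sin\theta^\nu_{23}$\\ \hline
T1&I&$-1$&$2\lambda$&$1-\lambda$\\
T2&II&$-1$&$2\lambda$&$3\lambda$\\
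T3&I&$+1$&$\psi\lambda$&$\psi\lambda$\\
T4&II&$+1$&$\psi\lambda$&$\psi\lambda$\\ \hline
\end{tabular}
\end{center}

Both classes are built from one matrix, $V=W(\chi)\,O$, where
\begin{equation}
O=\begin{pmatrix}
c\cos x& c\sin x&\sigma\lambda\\
-C\sin x-\sigma\lambda S\cos x&~C\cos x-\sigma\lambda S\sin x~&cS\\
S\sin x-\sigma\lambda C\cos x&-S\cos x-\sigma\lambda C\sin x&cC
\end{pmatrix}.
\label{eq:O}
\end{equation}
Here $x=\theta^\nu_{12}$, $S=\sin t$ and $C=\cos t$, with $t$ specified below. In both classes $V$ and $U$ have the same first row, hence the same $\theta_{12}$ and $\theta_{13}$. We denote the atmospheric angle and Dirac phase of $V$ by $\tilde\theta$ and $\tilde\delta$, and abbreviate
\begin{equation}
L=\lambda^2,\qquad y=s_{13}^2,\qquad q=\frac{y}{c^2\lambda^2}\,,\qquad k=-\sigma\cos\chi ,
\end{equation}
where $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. The moduli of $V_{e3}$, $V_{e2}$ and $V_{\tau3}$ give
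\begin{align}
k&=\frac{1+S^2-q}{2S}\,,\qquad\text{hence}\qquad
\sin^2\chi=q-\frac{(1-q-S^2)^2}{4S^2}\le q\,,\label{eq:k}\\
c_{13}^2s_{12}^2&=c^4\sin^2x+\lambda^2O_{22}^2-2\sigma k\,c^2\lambda\,O_{22}\sin x\,,\label{eq:s12}\\
r&\equiv1-|V_{\tau3}|^2=L+c^2S^2=\sin^2\tilde\theta+y\cos^2\tilde\theta\,.\label{eq:r}
\end{align}

\subsection*{Class I}

Here $t=\theta^\nu_{23}-\epsilon$, $\chi=\pi-\phi$ and $U=V$. Thus $\theta_{23}=\tilde\theta$ and $\delta=\tilde\delta$.

\subsection*{Class II}

Here $t=\theta^\nu_{23}$, $\chi=\phi$ and $U=R_{23}(\epsilon)V$. Let $\eta$ be the phase of $V_{\mu3}=c^2S-\sigma\lambda^2e^{-i\chi}$. Then
\begin{align}
\cos2\theta_{23}&=\cos2\epsilon\cos2\tilde\theta-\sin2\epsilon\sin2\tilde\theta\cos\eta\,,\label{eq:II1}\\
\sin2\theta_{23}\;e^{i(\delta-\tilde\delta)}&=\cos2\epsilon\sin2\tilde\theta+\sin2\epsilon\,\big(\cos2\tilde\theta\cos\eta-i\sin\eta\big).\label{eq:II2}
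\end{align}
The first relation is $|U_{\tau3}|^2-|U_{\mu3}|^2$ divided by $c_{13}^2$. For the second, note that $\delta$ is the phase of the rephasing invariant $U_{e1}U_{e2}U_{\mu3}U_{\tau3}U_{e3}^*\det U^*$. The rotation $R_{23}(\epsilon)$ changes only the factor $U_{\mu3}U_{\tau3}$, and Eq.~\eqref{eq:II2} is $2U_{\mu3}U_{\tau3}e^{-i\eta}/c_{13}^2$.

\section{The bi-large CP sum rule}
\label{sec:rule}

Define
\begin{equation}
F\equiv\cos\Omega=\frac{N}{2\sqrt{Ly\,(r-L)(r-y)}}\,,\qquad N=r(L+y)-2Ly-Lr^2 ,
\label{eq:F}
\end{equation}
with $0\le\Omega\le\pi$, and let $\tan\kappa=s_{13}\cot\tilde\theta$. By Eq.~\eqref{eq:r}, $\Omega$ and $\kappa$ depend only on $\theta_{13}$, $\tilde\theta$ and $\theta_C$. Our main result is
\begin{equation}
\boxed{\;\cos2\kappa\,\cos\tilde\delta-\sin2\kappa\,\cot2\theta_{12}=\sigma\cot\Omega\;|\sin\tilde\delta|\;}
\label{eq:rule}
\end{equation}
It contains none of $\theta^\nu_{12}$, $\theta^\nu_{23}$ and $\phi$. The sign is written for $O_{31}O_{32}<0$ and is reversed for $O_{31}O_{32}>0$. We show in Sec.~\ref{sec:status} that the data enforce the first case.

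\subsection*{Derivation}

For a unitary matrix $X$, consider
\begin{equation}
Z(X)=-X_{33}\,(X_{13}X_{23}X_{31}X_{32})^*\det X .
\end{equation}
This is invariant under rephasing of rows and columns. Up to conventions, its argument is the Fritzsch--Xing phase~\cite{FX}. Invariants containing the determinant have been used to express CP phases by Yang~\cite{Yang}. We evaluate $Z(V)$ in two ways.

First we put $V$ in standard form, where
\[
V_{\tau1}=s_{12}\sin\tilde\theta-c_{12}s_{13}\cos\tilde\theta\,e^{i\tilde\delta},\qquad
V_{\tau2}=-c_{12}\sin\tilde\theta-s_{12}s_{13}\cos\tilde\theta\,e^{i\tilde\delta}.
\]
Using $\sin\tilde\theta=\sqrt r\cos\kappa$ and $s_{13}\cos\tilde\theta=\sqrt r\sin\kappa$, one finds
\begin{equation}
Z(V)=r\,s_{12}c_{12}s_{13}c_{13}^2\sin\tilde\theta\cos\tilde\theta\,
\Big[\cos2\kappa\cos\tilde\delta-\sin2\kappa\cot2\theta_{12}+i\sin\tilde\delta\Big].
\label{eq:Zstd}
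\end{equation}

Next we use $V=WO$. The matrix $W$ changes neither the third row nor the determinant, so
\begin{equation}
\arg Z(V)-\arg Z(O)=-\arg\big(V_{e3}V_{\mu3}O_{13}^*O_{23}^*\big).
\label{eq:shift}
\end{equation}
Since $V_{e3}=cO_{13}+\lambda e^{i\chi}O_{23}$ and $V_{\mu3}=cO_{23}-\lambda e^{-i\chi}O_{13}$, the phase $\chi$ cancels in the combination
\begin{equation}
V_{e3}O_{13}^*+V_{\mu3}^*O_{23}=c\,\big(|O_{13}|^2+|O_{23}|^2\big)=c\,r .
\end{equation}
Take the squared modulus, with $|O_{13}|^2=L$, $|O_{23}|^2=r-L$, $|V_{e3}|^2=y$ and $|V_{\mu3}|^2=r-y$. This gives
\begin{equation}
2\,{\rm Re}\big(V_{e3}V_{\mu3}O_{13}^*O_{23}^*\big)=c^2r^2-Ly-(r-L)(r-y)=N .
\end{equation}
Hence
\begin{equation}
\arg Z(V)=\arg Z(O)\pm\Omega .
\label{eq:master}
\end{equation}
So far we have not used the reality of $O$. For Eq.~\eqref{eq:O}, $Z(O)=-\sigma\lambda c^2SC\,O_{31}O_{32}$ is real, and has the sign of $\sigma$ when $O_{31}O_{32}<0$. Then ${\rm Re}\,Z(V)=\sigma\cot\Omega\,|{\rm Im}\,Z(V)|$, which by Eq.~\eqref{eq:Zstd} is Eq.~\eqref{eq:rule}.

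\subsection*{Solution}

For real $O$ one has ${\rm Im}(V_{e3}V_{\mu3})=c\lambda r\sin\chi$. With Eqs.~\eqref{eq:shift} and \eqref{eq:k} this gives
\begin{equation}
h\equiv\sin2\kappa\sin\Omega=\frac{2c\lambda\cos\tilde\theta}{c_{13}}\,|\sin\chi|\;\le\;2\tan\theta_{13}\cos\tilde\theta .
\label{eq:h}
\end{equation}
Introduce two angles by
\begin{equation}
\sin\gamma=\frac{F}{\sqrt{1-h^2}}\,,\qquad\sin\zeta=\frac{h\cot2\theta_{12}}{\sqrt{1-h^2}}\,.
\label{eq:gz}
\end{equation}
Take $\tilde\delta\in(-\pi,\pi]$ and $\kappa<\pi/4$. Multiplying Eq.~\eqref{eq:rule} by $\sin\Omega/\sqrt{1-h^2}$ turns it into $\cos(|\tilde\delta|+\sigma\gamma)=\sin\zeta$. For positive $\gamma,\zeta$ with $\gamma+\zeta<\pi/2$, which covers all the values met below, the only solution is
\begin{equation}
|\tilde\delta|=\frac\pi2-\zeta-\sigma\gamma .
\label{eq:sol}
\end{equation}
The sign of $\sin\tilde\delta$ is reversed by $\phi\to-\phi$ and is not predicted.

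As an illustration, take class I with $s_{12}^2=0.3036$ and $s_{13}^2=0.0222$. The solutions with $\sin\delta<0$ are
\begin{center}
\begin{tabular}{cccccc}
\hline
$s_{23}^2$&$F$&$\gamma$&$\zeta$&~$\delta~(\sigma=-1)$~&~$\delta~(\sigma=+1)$\\ \hline
0.45~&~0.7219~&~$47.76^\circ$~&~$5.58^\circ$&$227.8^\circ$&$323.3^\circ$\\
0.50~&0.6836&$44.40^\circ$&$5.34^\circ$&$230.9^\circ$&$319.7^\circ$\\
0.55~&0.6457&$41.25^\circ$&$5.06^\circ$&$233.8^\circ$&$316.3^\circ$\\ \hline
\end{tabular}
\end{center}

\subsection*{Dependence on the assumptions}

The prediction rests on the equality of $\theta^\nu_{13}$ with the charged-lepton angle, and hardly on their common value. For the middle row above, replacing $\lambda$ by $0.9\lambda$ or $1.1\lambda$ changes $\Omega$ from $46.9^\circ$ to $46.9^\circ$ or $46.2^\circ$. If instead the charged-lepton angle has a different sine $\lambda_\ell$, the same derivation applies with the last term of $N$ replaced by $-\lambda_\ell^2r^2$. For $\lambda_\ell=1.05\lambda$ one gets $\Omega=50.1^\circ$. A CP-violating phase in $U_\nu$ enters additively, through Eq.~\eqref{eq:master}.

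Maximal CP violation is excluded in class I almost regardless of $\theta_{13}$ and $\theta_{23}$. Suppose only that $|U_{\mu3}|\ge|U_{e3}|$, that is $r\ge2y$. Then
\[
N=Lr(1-r)+y(r-2L)\ge yr(1-2L),\qquad (r-L)(r-y)\le r^2(1-L)(1-y),
\]
so that $F\ge\tan\theta_{13}\cot2\theta_C$. By Eq.~\eqref{eq:rule}, $\cos\delta=0$ requires $F=h\,|\cot2\theta_{12}|$. With Eq.~\eqref{eq:h} this needs $2|\cot2\theta_{12}|\ge\cot2\theta_C$. That fails throughout $0.143\le s_{12}^2\le0.857$, and in particular for the JUNO value.

\section{Status of bi-large mixing after JUNO's second measurement}
\label{sec:status}

We work in the region
\begin{equation}
0.287\le s_{12}^2\le0.322\,,\qquad0.0204\le s_{13}^2\le0.0241\,,\qquad0.440\le s_{23}^2\le0.590\,.
\label{eq:box}
\end{equation}
It contains the $3\sigma$ ranges of both global fits~\cite{NuFIT,Bari}, for both mass orderings and all analysis variants. For finer comparisons we use the normal-ordering ranges of Ref.~\cite{Bari}, listed in Table~\ref{tab:fit}. A point outside the $n\sigma$ range of any one observable has $\Delta\chi^2>n^2$ relative to the best fit for that ordering. We quote only such lower bounds, and perform no fit of our own.

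\begin{table}[h]
\begin{tabular}{ccccc}
\hline
&$s_{12}^2$&$s_{13}^2$&$s_{23}^2$&$\delta/\pi$\\ \hline
$1\sigma$~&~0.2993--0.3104~&~0.02162--0.02273~&~0.4703--0.5383~&~1.052--1.343\\
$2\sigma$~&0.2940--0.3160&0.02106--0.02328&0.4557--0.5594&0.920--1.647\\
$3\sigma$~&0.2888--0.3217&0.02049--0.02384&0.4439--0.5735&0.790--1.951\\ \hline
\end{tabular}
\caption{Allowed ranges for normal ordering, from Ref.~\cite{Bari}.}
\label{tab:fit}
\end{table}

\subsection*{The whole family}

\emph{Every bi-large pattern whose mixing angles lie in the region \eqref{eq:box} has}
\begin{equation}
121^\circ<|\delta|<140^\circ\quad(\sigma=-1)\,,\qquad\quad
29^\circ<|\delta|<48^\circ\quad(\sigma=+1)\,.
\label{eq:windows}
\end{equation}
We establish this in five steps. The intermediate bounds are collected in Table~\ref{tab:bounds}.

(i) \emph{Reduction of class II.} Equation~\eqref{eq:II1} implies $|\theta_{23}-\tilde\theta|\le\epsilon$. Hence $\sin^2\tilde\theta\ge0.398$ and $|V_{\mu3}|\ge0.623$. Then $c^2S>\lambda^2$, so $\cos\eta>0$, and $|\sin\eta|\le\lambda^2/|V_{\mu3}|<0.082$. Writing Eq.~\eqref{eq:II1} as
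\[
\cos2\theta_{23}-\cos2\tilde\theta=-\sin2\epsilon\,\big(\sin2\tilde\theta\cos\eta+\tan\epsilon\cos2\tilde\theta\big)<0
\]
shows that $\tilde\theta<\theta_{23}$. The real part of Eq.~\eqref{eq:II2} is positive, and its imaginary part gives
\[
|\sin(\delta-\tilde\delta)|<0.0836\times0.082/0.983,\qquad\text{so}\qquad|\delta-\tilde\delta|<0.4^\circ .
\]
Equation~\eqref{eq:r} now gives the ranges of $r$ in Table~\ref{tab:bounds}. In both classes $0.3785\le S^2\le0.5787$.

(ii) \emph{The sign of $O_{31}O_{32}$.} By step (i), $C/S<1.282$. For $\sigma=+1$ we have $O_{32}<0$. If $O_{31}\le0$, then $\sin x\le\lambda C/S$, and $|V_{e2}|\le\sin x+\lambda<0.514$. This contradicts $|V_{e2}|>0.529$ from Eq.~\eqref{eq:box}. For $\sigma=-1$ we have $O_{31}>0$. In the same way, $O_{32}\ge0$ would give $|V_{e1}|<0.514$, whereas $|V_{e1}|>0.81$. So $O_{31}O_{32}<0$.

(iii) \emph{Bounds on $F$.} We have $N>0$ and $r^2>2y$. Therefore
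\[
\frac{\partial\ln F}{\partial r}=\frac{L(1-2r)+y}{N}-\frac1{2(r-L)}-\frac1{2(r-y)}
<\frac{L(1-2r)+y}{N}-\frac1r=-\frac{L(r^2-2y)}{rN}<0 .
\]
The dependence on $y$ follows from the identity
\begin{equation}
F^2=1-\frac{c^2r^2}{r-L}+\frac{r^2\,[L(1-r)-y(1-2L)]^2}{4Ly\,(r-L)(r-y)}\,.
\end{equation}
Dropping the last term at $r=0.600$ gives $F>0.614$. At the smallest $r$ the square bracket is positive and falls with $y$, while the denominator grows. So $F$ is largest at the smallest $r$ and the smallest $y$.

(iv) \emph{Bounds on $h$.} The upper bounds follow from Eq.~\eqref{eq:h}. For the lower bound, note that $k$ in Eq.~\eqref{eq:k} is positive, decreasing in $q$ and convex in $S$. Evaluating it at $y=0.0204$ and at the two ends of the range of $S$ gives
\begin{equation}
0<k<0.776\,,\qquad|\sin\chi|>0.630\,.
\label{eq:kb}
\end{equation}
With $\cos^2\tilde\theta\ge0.41$, Eq.~\eqref{eq:h} then gives $h>0.178$.

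(v) \emph{Bounds on $\delta$.} In the region \eqref{eq:box}, $0.380<\cot2\theta_{12}<0.471$. The angles in Eq.~\eqref{eq:gz} increase with $F$, $h$ and $\cot2\theta_{12}$, so they are bounded by their values at the endpoints. Inserting these in Eq.~\eqref{eq:sol}, and allowing $\pm0.4^\circ$ in class II, gives the last two columns of Table~\ref{tab:bounds}. This proves Eq.~\eqref{eq:windows}.

\begin{table}[h]
\begin{tabular}{cccccccc}
\hline
class&$r$&$F$&$h$&$\gamma$&$\zeta$&$|\delta|$, $\sigma=-1$&$|\delta|$, $\sigma=+1$\\ \hline
I&~0.451--0.600~&0.614--0.738~&0.178--0.236~&38.6--49.5~&3.9--6.6~&122.0--135.6&33.9--47.5\\
II&~0.410--0.600~&0.614--0.772~&0.178--0.244~&38.6--52.8~&3.9--6.9~&121.3--139.3&29.9--47.9\\ \hline
\end{tabular}
\caption{Bounds valid throughout the region \eqref{eq:box}, rounded outwards. Angles are in degrees.}
\label{tab:bounds}
\end{table}

Every bi-large pattern thus lies at least $29^\circ$ away from CP conservation and at least $31^\circ$ away from maximal CP violation. In the two-dimensional projections of Ref.~\cite{Zoom}, CP conservation was still allowed at $3\sigma$ for T1, T3 and T4. It is removed once all three angles are imposed together.

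In class I the sum rule is the only constraint. Given any angles in the region \eqref{eq:box} and either $\sigma$, Eq.~\eqref{eq:r} fixes $S$. Equations~\eqref{eq:k} and \eqref{eq:kb} then give a real $\chi$, of either sign. At $x=0$ one has $|V_{e2}|\le\lambda$, and at $x=\pi/2$ one has $|V_{e1}|\le\lambda$. By continuity some $x$ reproduces the given $\theta_{12}$. Hence JUNO can select among patterns, but no measurement of the angles within \eqref{eq:box} can exclude the family. A measurement of $\delta$ can.

Present data already restrict the four windows. In the fit of Table~\ref{tab:fit}, the two with $\sin\delta>0$ lie outside the $3\sigma$ range. The window $312^\circ<\delta<331^\circ$, which has $\sigma=+1$, lies outside the $2\sigma$ range. The remaining one,
\begin{equation}
220^\circ<\delta<239^\circ\qquad(\delta^\nu=\pi),
\label{eq:fav}
\end{equation}
lies entirely inside the $1\sigma$ range. The constraint in Ref.~\cite{NuFIT} is weaker. With atmospheric tables it is $\delta=(211^{+27}_{-39})^\circ$, with a $3\sigma$ range of $128^\circ$--$366^\circ$.

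\subsection*{The patterns T1--T4}

At fixed $x$ and $t$, Eqs.~\eqref{eq:k} and \eqref{eq:s12} make $c_{13}^2s_{12}^2$ exactly linear in $s_{13}^2$. Representative predictions are given in Table~\ref{tab:pred}. Those for T1 and T2 agree with the numerical results of Ref.~\cite{Chen}, which checks our formulae.

\textbf{T1.} One finds
\begin{equation}
c_{13}^2s_{12}^2=0.3392-1.788\,s_{13}^2\,,\qquad c_{13}^2c_{23}^2=0.41836\,.
\end{equation}
The solar angle agrees with Eq.~\eqref{eq:juno}. However, $0.571<s_{23}^2<0.573$ over the allowed range of $\theta_{13}$. This is outside the $2\sigma$ range of Table~\ref{tab:fit} and close to its $3\sigma$ limit.

\textbf{T2.} One finds
\begin{equation}
c_{13}^2s_{12}^2=0.3601-2.155\,s_{13}^2\,.
\end{equation}
For $s_{13}^2\le0.02328$ this gives $s_{12}^2>0.317$. The two angles therefore cannot both lie in their $2\sigma$ ranges. The central prediction is $2.4$ standard deviations above Eq.~\eqref{eq:juno}, compared with $1.2$ for the first JUNO result.

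\textbf{T3.} This pattern has no solution in the region \eqref{eq:box}, for any $\psi$ and $\phi$. Indeed, $s_{23}^2\ge0.44$ and Eq.~\eqref{eq:r} require $t>40.52^\circ$, and so $x=t+\epsilon>42.91^\circ$. Then $a\equiv c^2\sin x>0.646$ and $b\equiv\lambda O_{22}<0.103$. Equation~\eqref{eq:s12} reads $c_{13}^2s_{12}^2=a^2+b^2-2kab$. For $b\le0$ this is at least $a^2$. For $b>0$ it increases with $a$ and decreases with $b$ and $k$. Using Eq.~\eqref{eq:kb},
\begin{equation}
c_{13}^2s_{12}^2>0.646^2+0.103^2-2(0.776)(0.646)(0.103)>0.3246 .
\end{equation}
Thus $s_{12}^2>0.331$, which contradicts Eq.~\eqref{eq:box}. So T3 has $\Delta\chi^2>9$ in both fits and for both orderings, without any use of the data on $\delta$.

\textbf{T4.} With $z=\psi^2\lambda^2$, Eq.~\eqref{eq:s12} becomes a quadratic,
\begin{equation}
c_{13}^2s_{12}^2=c^4z+\lambda^2[1-(1+\lambda)z]^2-c^2\lambda\,[1-(1+\lambda)z]\,(1+z-q).
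\end{equation}
At $s_{13}^2=0.0222$ the right-hand side is $0.3377z^2+0.7045z-0.0643$. The benchmark $\psi=3$ of Ref.~\cite{Status} gives $s_{12}^2=0.334$, which is now excluded. But $\psi=2.90$ reproduces the central value in Eq.~\eqref{eq:juno}. The conflict with JUNO at $1\sigma$ reported in Ref.~\cite{Zoom} therefore disappears when $\psi$ is fitted. The real difficulty of T4 is that $\sigma=+1$, which puts $\delta$ outside the $2\sigma$ range of Table~\ref{tab:fit} for every admissible $\psi$.

\begin{table}[h]
\begin{tabular}{lcccl}
\hline
&$s_{12}^2$&$s_{23}^2$&$\delta$&~status in the fit of Table~\ref{tab:fit}\\ \hline
T1&0.306&~0.572~&$235^\circ$&~$\Delta\chi^2>4$, from $\theta_{23}$\\
T2&0.319&0.513&$229^\circ$&~$\Delta\chi^2>4$, from $\theta_{12}$ and $\theta_{13}$\\
T3 ($\psi=2.92$)~&0.3036 (input)&0.407&$327^\circ$&~$\Delta\chi^2>9$, from the three angles\\
T4 ($\psi=2.90$)~&0.3036 (input)&0.484&$324^\circ$&~$\Delta\chi^2>4$, from $\delta$\\
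T5&0.307&0.474&$229^\circ$&~inside all four $1\sigma$ ranges\\ \hline
\end{tabular}
\caption{Predictions at $s_{13}^2=0.0222$, with $\sin\delta<0$. For T1--T4 the last column holds for all values of the free parameters.}
\label{tab:pred}
\end{table}

\subsection*{A new pattern, T5}

The favoured window \eqref{eq:fav} contains a simple one-parameter pattern. It is the class I scheme with
\begin{equation}
\theta^\nu_{13}=\theta_C\,,\qquad\theta^\nu_{12}=2\theta_C\,,\qquad\theta^\nu_{23}=\frac\pi4\,,\qquad\delta^\nu=\pi .
\end{equation}
Here $S=0.67692$ and $O_{22}=0.72831$, so that
\begin{equation}
c_{13}^2s_{12}^2=0.3471-2.097\,s_{13}^2\,,\qquad c_{13}^2c_{23}^2=0.51435\,.
\end{equation}
The choice $\phi=0.763\pi$ gives the last row of Table~\ref{tab:pred}. All four mixing parameters lie within the normal-ordering $1\sigma$ ranges of both Ref.~\cite{NuFIT} and Ref.~\cite{Bari}. We chose T5 with the data in hand and have not derived it from a symmetry, so this agreement is not evidence for it. Its test is the lower-octant prediction $s_{23}^2\simeq0.474$, together with $\delta\simeq229^\circ$.

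\section{Neutrinoless double beta decay after JUNO's second measurement}

Reference~\cite{Zoom} treats the Majorana phases as free. Suppose now, as an additional assumption, that CP conservation in the neutrino sector extends to the full Majorana mass matrix, so that this matrix is real. In both classes one then has
\begin{equation}
\langle m_{\beta\beta}\rangle=\Big|\sum_i p_i\,m_iV_{ei}^2\Big|\,,\qquad
V_{ei}=c\,O_{1i}+\lambda e^{i\chi}O_{2i}\,,
\label{eq:mbb}
\end{equation}
where $p_i=\pm1$ are the CP parities. That charged-lepton corrections can determine Majorana phases in this way is known~\cite{GPT3}. In the bi-large case the phase between the first two terms is again independent of $\theta^\nu_{12}$ and $\theta^\nu_{23}$, and also of $\sigma$.

Let $\beta=\arg(V_{e2}V_{e1}^*)$. Since $O_{11}O_{22}-O_{12}O_{21}=O_{33}$, we have ${\rm Im}(V_{e2}V_{e1}^*)=c\lambda O_{33}\sin\chi$. Using Eq.~\eqref{eq:h} and Table~\ref{tab:bounds},
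\begin{equation}
|\sin\beta|=\frac{h}{\sin2\theta_{12}}\,,\qquad0.190<|\sin\beta|<0.270\,.
\end{equation}
The Majorana phase $2\beta$ therefore has magnitude between $21^\circ$ and $32^\circ$ for every bi-large pattern. Inserting this in Eq.~\eqref{eq:mbb} gives
\begin{equation}
\left|\,\langle m_{\beta\beta}\rangle-c_{13}^2\sqrt{(c_{12}^2m_1\pm s_{12}^2m_2)^2\mp h^2m_1m_2}\;\right|\le s_{13}^2m_3\,,
\label{eq:bands}
\end{equation}
where the upper signs apply for $p_1=p_2$.

Consider inverted ordering with $m_3=0$, and central values of $\theta_{12}$, $\theta_{13}$ and the mass splittings~\cite{Bari}. Free phases allow the whole interval $19$--$49$~meV. Equation~\eqref{eq:bands} reduces it to two narrow bands, at about $21$--$22$~meV and $47$--$48$~meV.

For normal ordering the third term matters, and a given pattern yields four curves in the $(m_1,\langle m_{\beta\beta}\rangle)$ plane. For T5 they are
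\begin{equation}
\langle m_{\beta\beta}\rangle=\big|\,0.6772\,m_1\pm0.3006\,m_2\,e^{i\,27.3^\circ}\pm0.0222\,m_3\,e^{i\,279.1^\circ}\big| ,
\end{equation}
with independent signs. At $m_1=0$ this gives $2.5$ or $3.1$~meV, in place of the generic range $1.5$--$3.7$~meV. A strong cancellation remains possible near $m_1=4$~meV, so we obtain no useful lower bound for normal ordering.

\section{Summary}

We have shown that bi-large mixing can be tested as a whole. A real $U_\nu$ with $\theta^\nu_{13}=\theta_C$ and a CKM-like $U_\ell$ imply the exact sum rule \eqref{eq:rule}, whatever the other two neutrino angles are. With current data it confines $\delta$ to the windows \eqref{eq:windows}. For normal ordering the favoured window is $220^\circ<\delta<239^\circ$. If DUNE or Hyper-Kamiokande place $\delta$ outside these windows, for instance at $180^\circ$ or $270^\circ$, every pattern of this type is ruled out.

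Among the known patterns, T3 is now excluded for all values of its parameters. The patterns T1, T2 and T4 each fall outside a $2\sigma$ range of Ref.~\cite{Bari}, while the new pattern T5 lies inside all its $1\sigma$ ranges. With a real neutrino mass matrix the Majorana phases are fixed as well, up to discrete choices. These results apply to the patterns imposed at low energy, as in Refs.~\cite{Chen,Status,Zoom}. Renormalization-group effects are not included.

\begin{thebibliography}{99}
\bibitem{JUNO1} A.~Abusleme \emph{et al.} (JUNO), Nature \textbf{654} (2026) 343, arXiv:2511.14593.
\bibitem{JUNO2} JUNO Collaboration, ``Measurement of neutrino oscillation parameters at JUNO and indication of the neutrino mass ordering,'' arXiv:2609.37895.
\bibitem{NuFIT} I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni, I.~Martinez-Soler, J.~P.~Pinheiro and T.~Schwetz, ``NuFit 7.0,'' arXiv:2612.27390, Table~2.
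\bibitem{Bari} F.~Capozzi, E.~Lisi, F.~Marcone and A.~Marrone, arXiv:2612.34662, Table~II.
\bibitem{Boucenna} S.~Boucenna, S.~Morisi, M.~T\'ortola and J.~W.~F.~Valle, Phys.\ Rev.\ D \textbf{86} (2012) 051301, arXiv:1206.2555.
\bibitem{DingMorisi} G.-J.~Ding, S.~Morisi and J.~W.~F.~Valle, Phys.\ Rev.\ D \textbf{87} (2013) 053013, arXiv:1211.6506.
\bibitem{RoySingh} S.~Roy and N.~N.~Singh, arXiv:1211.7207.
\bibitem{Roy} S.~Roy, S.~Morisi, N.~N.~Singh and J.~W.~F.~Valle, Phys.\ Lett.\ B \textbf{748} (2015) 1, arXiv:1410.3658.
\bibitem{Chen} P.~Chen, G.-J.~Ding, R.~Srivastava and J.~W.~F.~Valle, Phys.\ Lett.\ B \textbf{792} (2019) 461, arXiv:1902.08962.
\bibitem{Status} G.-J.~Ding, N.~Nath, R.~Srivastava and J.~W.~F.~Valle, arXiv:1904.05632.
\bibitem{Zoom} G.-J.~Ding, R.~Kumar, N.~Nath, R.~Srivastava and J.~W.~F.~Valle, ``Zooming in on `bi-large' neutrino mixing with the first JUNO results,'' arXiv:2511.22689.
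\bibitem{Antusch} S.~Antusch and S.~F.~King, arXiv:hep-ph/0508044.
\bibitem{GPT1} I.~Girardi, S.~T.~Petcov and A.~V.~Titov, arXiv:1410.8056.
\bibitem{GPT2} I.~Girardi, S.~T.~Petcov and A.~V.~Titov, arXiv:1504.00658.
\bibitem{Delgadillo} L.~A.~Delgadillo, L.~L.~Everett, R.~Ramos and A.~J.~Stuart, arXiv:1801.06377.
\bibitem{Giarnetti} A.~Giarnetti, S.~Marciano and D.~Meloni, arXiv:2603.29876.
\bibitem{PDG} S.~Navas \emph{et al.} (Particle Data Group), Phys.\ Rev.\ D \textbf{110} (2024) 030001.
\bibitem{FX} H.~Fritzsch and Z.-z.~Xing, Phys.\ Lett.\ B \textbf{413} (1997) 396.
\bibitem{Yang} M.~J.~S.~Yang, arXiv preprints on rephasing-invariant formulae for CP phases (2025).
\bibitem{GPT3} I.~Girardi, S.~T.~Petcov and A.~V.~Titov, arXiv:1605.04172.
\end{thebibliography}

\end{document}
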